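\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Weighted minimum cut from near-quadratically many comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find a minimum cut of an \(n\)-vertex graph with arbitrary nonnegative real weights using \(O(n^2\log^5 n)\) comparisons of cut values in expectation. The previous bound was \(O(n^3)\). We confine the weights to the neighborhood of a subspace of dimension \(O(\log^2 n)\), and use the slack functions of a greedy ordering to remove the dependence on their magnitudes. The bound counts comparisons only.
\end{abstract}

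\section{Introduction}\label{sec:introduction}

Let \(f\) be the cut function of an undirected graph on \(n\) vertices with unknown nonnegative real weights. A \emph{comparison} takes two nonempty proper vertex sets \(S,T\) and reports whether \(f(S)\) is less than, equal to, or greater than \(f(T)\). We want a minimum cut.

Cohen-Addad et al.\ \cite{cohenaddad2026} introduced this problem. They solve it with \(\widetilde O(n^3)\) comparisons and exponential time, and with \(\widetilde O(n)\) comparisons for unweighted graphs. Fox and Woodruff \cite{fox2026} give a deterministic polynomial-time algorithm with \(O(n^3)\) comparisons, which works for every symmetric submodular function. For graphs with integer weights at most \(B\) and edge set \(E\), they obtain \(\widetilde O(n^2+\min\{|E|B,nB^2\})\). They also prove an \(\Omega(n\log n)\) lower bound. This leaves open whether \(o(n^3)\) comparisons suffice for arbitrary weights. We show that they do.

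\begin{theorem}\label{thm:main}
There is a randomized algorithm that, for every graph on \(n\) vertices with nonnegative real weights, returns a minimum cut after \(O(n^2\log^5 n)\) comparisons in expectation. Its answer is always correct.
\end{theorem}

The computation between comparisons takes exponential time as described, so \cite{fox2026} remains the best bound for polynomial-time algorithms. We do not close the gap to the lower bound, and the proof is specific to graphs.

The inference method of Kane, Lovett and Moran \cite{kane2019}, applied to optimization in \cite{cohenaddad2026}, finds the best of \(N\) given cuts with \(O(n^2\log^2 n\log N)\) expected comparisons (Lemma~\ref{lem:selection}). Taking all cuts gives the cubic bound of \cite{cohenaddad2026}. It is therefore enough to produce a short list of candidates.

\begin{theorem}\label{thm:list}
If every pair of vertices has positive weight, then \(O(n^2\log^5 n)\) expected comparisons suffice to compute a list of \(2^{O(\log^3 n)}\) cuts that contains every minimum cut.
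\end{theorem}

Comparisons do not determine the weights, even up to scaling \cite{cohenaddad2026}. We show that they do determine all but \(O(\log^2 n)\) directions, with an error that is an inverse polynomial fraction of the total weight. This yields the list once the total weight is within a polynomial factor of the minimum cut.

To reach that case we must contract heavy parts of the graph, whose weights we still do not know. Xu \cite{xu2026} represents the minimum cuts between the last two vertices of a Queyranne ordering \cite{queyranne1998} through an additive lower bound with nonnegative slack functions. We carry this argument over to the minimum capacity ordering of Iwata and Konno \cite{iwata2026}, which is the ordering used in \cite{fox2026}, and allow an error at every step. The last two vertices are then joined by an inverse polynomial fraction of the total weight, in the sense that every cut separating them is that large. Such an approximate ordering costs \(\widetilde O(n)\) comparisons once the subspace is known.

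Positivity of the weights is no restriction. Breaking ties by \(|S|(n-|S|)\) simulates the graph with a sufficiently small constant added to every weight, and its minimum cuts are minimum in the original graph. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:list}, and we assume positive weights from now on.

\section{Preliminaries}\label{sec:preliminaries}

We abbreviate \(A\cup\{v\}\) to \(A+v\) and \(A\setminus\{v\}\) to \(A-v\). The \emph{degree} of \(v\) is \(f(v)=f(\{v\})\), and the \emph{volume} \(\vol(G)\) is the sum of the degrees. The function \(f\) is symmetric and submodular, and \(f(A\triangle B)\le f(A)+f(B)\). In a graph with \(d\) pairs of vertices, \(\chi_S\in\{0,1\}^d\) marks the pairs separated by \(S\), so \(f(S)=\ip{w}{\chi_S}\) for the weight vector \(w\). Vector norms are Euclidean.

A cut of a contraction of \(G\) is a cut of \(G\), so comparisons are available in every contraction. Contraction does not increase volume. A \emph{merge} contracts two vertices. A merge in \(G\) is \emph{\(\gamma\)-heavy} if every cut of \(G\) separating the two vertices has value at least \(\gamma\vol(G)\). A sequence \(G_0,G_1,\ldots\) is \(\gamma\)-heavy if each \(G_{t+1}\) arises from \(G_t\) by a \(\gamma\)-heavy merge.

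We use three known results. First, a connected graph on \(m\) vertices has \(O(m^4)\) cuts of value at most twice the minimum \cite{karger1996}. Second, let \(x\) be uniform in a convex body \(K\subseteq\mathbb R^d\), let \(u\ne0\), and let \(Z=\ip{x}{u}\) have mean \(\mu\) and standard deviation \(\sigma\). Then \(\Pr[Z\ge\mu]\ge1/e\) \cite{grunbaum1960}, the density of \(Z\) is at most \(1/\sigma\) \cite{lovasz2007}, and \(|Z-\mu|\le(d+1)\sigma\) everywhere on \(K\) \cite{kannan1995}. Third, a polynomial \(P\) of degree at most two in independent uniform signs satisfies \((\E|P|^\ell)^{1/\ell}\le(\ell-1)(\E P^2)^{1/2}\) for \(\ell\ge2\) \cite[Chapter~9]{odonnell2014}.

We also need the argument of \cite{kane2019} with an additive error.

\begin{lemma}\label{lem:selection}
Let \(\mathcal C\) be a family of at least two cuts. Suppose each \(S\in\mathcal C\) has a known integer vector \(a_S\in[-M,M]^r\), and \(|f(S)-\ip{y}{a_S}|\le\varepsilon\) for some unknown \(y\). For some \(q=O(r\log(2rM))\), a cut of value at most \(\min_{S\in\mathcal C}f(S)+4q\varepsilon\) can be found with \(O(q\log q\log|\mathcal C|)\) expected comparisons.
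\end{lemma}

\begin{proof}
Order cuts by value, breaking ties by a fixed rule. A sorted sample \(S_1,S_2,\ldots\) \emph{discards} \(T\) if, for some \(i\) and some \(c_j\in\{-1,0,1\}\),
\[
a_T=a_{S_i}+\sum_{j<i}c_j\,(a_{S_{j+1}}-a_{S_j}).
\]
In that case telescoping gives \(f(T)\ge f(S_1)-2i\varepsilon\). A larger sample still discards \(T\), since each old difference is a sum of consecutive new ones.

Choose \(q\) with \(2^{q-1}>(4Mq+1)^r\). Among \(q\) sorted cuts, two distinct subsets of the \(q-1\) differences have the same sum. If \(i\) is the largest index in exactly one of the subsets, then \(S_1,\ldots,S_i\) discard \(S_{i+1}\). So among any \(2q+1\) cuts, fewer than \(q\) fail to be discarded by the others. By symmetry, \(2q\) independent uniform samples discard a further uniform sample with probability greater than \(1/2\).

In each round, sort \(2q\) samples from the remaining cuts and remove everything they discard, including the samples. The expected number of remaining cuts halves, so none remain after \(O(\log|\mathcal C|)\) expected rounds. Return the best sample seen.
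\end{proof}

The bound quoted in the introduction is the case \(a_S=\chi_S\), \(\varepsilon=0\).

\section{The algorithm and proof}\label{sec:algorithm}

For an ordering \(v_1,\ldots,v_p\) of the vertices of a graph, let \(V_j\) be the set of its first \(j\) vertices. The ordering is \emph{\(\eta\)-greedy} if \(f(V_{j+1})\le f(V_j+v)+\eta\) whenever \(0\le j\le p-2\) and \(v\notin V_j\). Put \(z(v_j)=f(V_{j+1})-f(V_j)-\eta\) for \(1\le j\le p-2\), and extend \(z\) additively to sets. For \(A\subseteq V_{i-1}\cap V_{p-2}\), the \emph{slack} is
\[
r_i(A)=f(A+v_i)-f(u)-z(A),
\]
where \(u\) is the first vertex of \(A+v_i\).

The induction below follows \cite{xu2026}. For \(\eta=0\), inequality \eqref{eq:pair} is contained in \cite[Lemma~1]{iwata2026}.

\begin{lemma}\label{lem:slack}
For an \(\eta\)-greedy ordering of a graph \(G\) with \(p\ge2\) vertices, every slack is nonnegative. Every cut \(X\) separating \(v_{p-1}\) and \(v_p\) satisfies \(2f(X)\ge\vol(G)/p^2-p\eta\).
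\end{lemma}

\begin{proof}
We have \(r_i(\varnothing)=0\). If \(v_j\) is the last vertex of \(A\), then
\[
\begin{aligned}
r_i(A)={}&r_j(A-v_j)+\bigl[f(V_j+v_i)-f(V_j)-z(v_j)\bigr]\\
&+\bigl[f(A+v_i)-f(A)-f(V_j+v_i)+f(V_j)\bigr].
\end{aligned}
\]
Induction, greediness and submodularity make the three summands nonnegative.

The two sides of the cut are \(A+v_p\) and \(A'+v_{p-1}\), where \(A,A'\) partition \(V_{p-2}\). One side begins with \(v_1\). Adding \(r_p(A)\ge0\) and \(r_{p-1}(A')\ge0\) gives
\begin{equation}\label{eq:pair}
2f(X)\ge f(v_1)+z(V_{p-2})=f(v_p)-(p-2)\eta.
\end{equation}
The last vertex is available at every step, so \(f(V_{j+1})\le f(V_j)+f(v_p)+\eta\) for \(j\le p-2\). Thus \(f(V_j)\le j(f(v_p)+\eta)\) for \(j<p\). Summing \(f(v_j)\le f(V_{j-1})+f(V_j)\) over \(j\) gives \(\vol(G)\le p^2(f(v_p)+\eta)\). Substitute this into \eqref{eq:pair}.
\end{proof}

Fix a sufficiently large constant \(m_0\). In the remaining lemmas \(m\ge m_0\).

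The next lemma will make greedy steps cheap. We run the center-of-gravity cutting-plane method on the weights until no comparison cuts near the center. The second half of its proof is the standard derivation of the level-two inequality \cite{odonnell2014}.

\begin{lemma}\label{lem:subspace}
Let a graph have between \(m/2\) and \(m\) vertices, and scale its weight vector \(w\in\mathbb R^d\) to have sum \(1\). With \(O(m^2\log m)\) comparisons, we can find a linear subspace \(L\) of dimension \(O(\log^2 m)\) at distance at most \(m^{-17}\) from \(w\).
\end{lemma}

\begin{proof}
Put \(\tau=m^{-20}\) and start with \(K=[-2,2]^d\). Let \(\hat w\) and \(\Sigma\) be the mean and covariance of a uniform point of the current \(K\), and write \(\sigma(u)=(u^{\mathsf T}\Sigma u)^{1/2}\). While there are cuts \(S,T\) such that \(u=\chi_S-\chi_T\) satisfies
\begin{equation}\label{eq:balanced}
|\ip{\hat w}{u}|+\tau<\sigma(u)/10,
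\end{equation}
compare them. If \(f(S)\le f(T)\), remove the points with \(\ip{x}{u}>\tau\) from \(K\). Otherwise remove those with \(\ip{x}{u}<-\tau\). By the facts in Section~\ref{sec:preliminaries}, either choice removes a fraction at least \(1/e-1/10>1/4\) of \(K\). The box \(w+[-\tau/d,\tau/d]^d\) is never touched. So the loop stops after \(O(d\log(d/\tau))\) comparisons.

Consider the final \(K\). Split \([-2d,2d]\) into intervals of length at most \(\tau\), and group the nonempty proper vertex sets \(S\) into classes by the interval containing \(\ip{\hat w}{\chi_S}\). The two trivial sets form one more class. There are at most \(N=\lceil4d/\tau\rceil+2\) classes. Let \(\phi_S=\mathbf 1-2\chi_S\). Since \eqref{eq:balanced} fails, sets in the same class satisfy \(\sigma(\phi_S-\phi_T)\le40\tau\).

Let \(U\) be spanned by the eigenvectors of \(\Sigma\) with eigenvalue at least \((40\tau)^2\), and let \(\Pi\) be the orthogonal projection onto \(U\). Then \(\|\Pi(\phi_S-\phi_T)\|\le1\) within a class. Choose \(S\) uniformly among all vertex sets. The coordinates of \(\phi_S\) are products of two independent signs, and they are orthonormal. Let \(A\) be the class of \(S\), and let \(\mu_A\) be the mean of \(\phi\) on \(A\). Then
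\[
\dim U=\E\|\Pi\phi_S\|^2=\E\|\Pi(\phi_S-\mu_A)\|^2+\E\|\Pi\mu_A\|^2\le1+\E\|\mu_A\|^2.
\]
Classes of probability less than \(1/(Nd)\) contribute at most \(1\) to the last expectation, because \(\|\mu_A\|^2\le d\). For any other class, take \(\ell=\ln(Nd)\) and a unit vector \(y\) with \(\ip{y}{\mu_A}=\|\mu_A\|\). H\"older's inequality and the moment bound give
\[
\|\mu_A\|=\E\bigl[\ip{y}{\phi_S}\mid S\in A\bigr]\le\Pr[A]^{-1/\ell}\bigl(\E|\ip{y}{\phi_S}|^\ell\bigr)^{1/\ell}\le e\ell.
\]
Hence \(\dim U=O(\log^2 m)\).

For a unit vector \(u\) orthogonal to \(U\), we have \(\sigma(u)\le40\tau\). As \(w\in K\), this gives \(|\ip{w-\hat w}{u}|\le40(d+1)\tau\le m^{-17}\). Let \(L\) be the span of \(U\) and \(\hat w\).
\end{proof}

\begin{lemma}\label{lem:ordering}
Let \(L\) be given by Lemma~\ref{lem:subspace} for a graph \(H\), and put \(\eta=m^{-15}\vol(H)\). An \(\eta\)-greedy ordering of any contraction of \(H\) can be found with \(O(m\log^5 m)\) expected comparisons.
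\end{lemma}

\begin{proof}
Scale \(w\) to have sum \(1\), so \(\vol(H)=2\). Fix an orthonormal basis of \(L\). Let \(a_S\) be the coordinate vector of the projection of \(m^{17}\chi_S\), rounded to integers, and let \(y\) be that of the projection of \(m^{-17}w\). Since \(\|w\|\le1\) and \(\|\chi_S\|\le m\), the hypothesis of Lemma~\ref{lem:selection} holds with \(M=m^{18}+1\) and \(\varepsilon=2m^{-16}\). Then \(q=O(\log^3 m)\) and \(4q\varepsilon\le\eta\). Apply that lemma at each step to the at most \(m\) cuts \(V_j+v\).
\end{proof}

One subspace serves only while the volume stays within a polynomial factor of \(\vol(H)\). Real weights can have \(\Omega(m)\) separated scales, and we cannot afford a subspace for each. We will handle the high scales in a smaller graph. Two more lemmas let us transfer the result. The first says that heavy merges reduce volume nearly as fast as any merges can.

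\begin{lemma}\label{lem:compare}
Let \(G_0,\ldots,G_{t+1}\) be \(\gamma\)-heavy, where \(G_0\) has \(p\) vertices. Every partition of the vertices of \(G_0\) into at least \(p-t\) parts has a part of value at least \(\gamma\vol(G_t)\).
\end{lemma}

\begin{proof}
Volumes do not increase along the sequence. So a cut of value less than \(\gamma\vol(G_t)\) survives each merge in turn, and is a union of vertices of \(G_{t+1}\). There are only \(p-t-1\) such vertices, so some part is not such a union.
\end{proof}

\begin{lemma}\label{lem:intervals}
Let \(C_0,\ldots,C_k\), with \(k\ge1\), be \(m^{-3}\)-heavy. Suppose each \(C_t\) has between \(9\) and \(m\) vertices, at least eight of which have degree at least \(\delta\). With \(O(m\log m)\) comparisons, we can find \(t^*\) and a partition of \(\{t^*,\ldots,k-1\}\) into \(O(\log m)\) intervals such that
\begin{enumerate}
\item[(a)] \(\vol(C_t)\ge m^{10}\delta\) for \(t<t^*\), and
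\item[(b)] \(\vol(C_a)\le m^4\vol(C_t)\) whenever \(t\) lies in an interval with first element \(a\).
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the vertices sorted by degree as they merge. Let \(\theta(t)\ge\delta\) be the eighth largest degree in \(C_t\), and let \(\rho(t)\) be the largest value of a nonempty subset of the first eight vertices. The edges meeting those vertices have weight at least \(4\theta(t)\), and a random subset cuts each with probability \(1/2\). Hence \(2\theta(t)\le\rho(t)\le\vol(C_t)\). Both \(\theta(t)\) and \(\rho(t)\) are values of known cuts, so we can compare them.

Put \(t_0=0\). Let \(t_{j+1}\) be the first \(t\) with \(t_j<t<k\) and \(\rho(t)<\theta(t_j)\), as long as one exists. These times start consecutive blocks that partition \(\{0,\ldots,k-1\}\). We have \(\theta(t_{j+1})<\theta(t_j)/2\), and \(\vol(C_t)\ge\theta(t_j)\) throughout block \(j\). Keep the last \(\lceil10\log_2m\rceil\) blocks, or all blocks if there are fewer, and let \(t^*\) be the first time kept. This gives (a).

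Partition the vertices of \(C_{t_j}\) by grouping the seven of largest degree and leaving the rest as singletons. By symmetry, every part has value at most \(m\theta(t_j)\). For \(t_j+6\le t<k\), Lemma~\ref{lem:compare} applied to \(C_{t_j},\ldots,C_{t+1}\) gives \(\vol(C_t)\le m^4\theta(t_j)\). So (b) holds if we split each kept block into its first six times, taken singly, and the remainder.
\end{proof}

The procedure in Figure~\ref{fig:algorithm} merges its input down to one vertex. All calls add cuts to a common list \(\mathcal L\).

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textsc{HeavyMerges}\((G)\), where \(G\) has \(m\) vertices\\
if \(m<m_0\)\\
\>Add all cuts of \(G\) to \(\mathcal L\).\\
\>Repeatedly merge the last two vertices of a \(0\)-greedy ordering, and return the sequence.\\
\(h\gets\lceil m/2\rceil\), \(k\gets\lfloor m/6\rfloor\), and \(R\gets\) all vertices except the \(h\) of largest degree.\\
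\(C_0,C_1,\ldots\gets\) \textsc{HeavyMerges}\((G/R)\).\\
Compute \(t^*\) and the intervals of Lemma~\ref{lem:intervals} for \(C_0,\ldots,C_k\).\\
\(G_0\gets G\). Obtain \(G_1,\ldots,G_{t^*}\) by copying the first \(t^*\) merges of \(C_0,C_1,\ldots\)\\
for each interval \(I\) in order, with first element \(a\)\\
\>\(L\gets\) the subspace of Lemma~\ref{lem:subspace} for \(G_a\).\\
\>for each \(x\) in an \(m^{-17}\)-net of the unit ball of \(L\)\\
\>\>Add to \(\mathcal L\) the \(m^5\) cuts \(S\) of \(G_a\) with smallest \(\ip{x}{\chi_S}\).\\
\>for \(t\in I\) in order\\
\>\>Find an \(m^{-15}\vol(G_a)\)-greedy ordering of \(G_t\) by Lemma~\ref{lem:ordering}.\\
\>\>Merge its last two vertices to obtain \(G_{t+1}\).\\
return \(G_0,\ldots,G_k\) continued by \textsc{HeavyMerges}\((G_k)\).
\end{tabbing}
\end{minipage}}
\caption{Constructing a list that contains every minimum cut.}
\label{fig:algorithm}
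\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We first show by induction that a call on \(m\) vertices returns an \(m^{-3}\)-heavy sequence. For \(m<m_0\), this is Lemma~\ref{lem:slack} with \(\eta=0\). For \(m\ge m_0\), induction covers the merges after \(G_k\), and it makes \(C_0,C_1,\ldots\) a \(4m^{-3}\)-heavy sequence because \(h+1\le0.51m\).

Let \(\delta\) be the smallest degree outside \(R\). The degrees in \(R\) sum to at most \(m\delta\). Since \(2k+8\le h\), at least eight vertices outside \(R\) are still unmerged in \(C_k\). So Lemma~\ref{lem:intervals} applies with this \(\delta\).

Let \(t<t^*\). By (a), every cut of \(C_t\) separating the merged pair has value at least \(4m^7\delta>f(R)\). Thus the vertex \(R\) takes part in none of these merges, they can be copied to \(G\), and \(C_t=G_t/R\). Also \(m\delta\le m^{-9}\vol(C_t)\), so \(\vol(G_t)\le\vol(C_t)+m\delta\le2\vol(C_t)\). A cut \(X\) of \(G_t\) separating the pair therefore satisfies
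\[
f(X)\ge f(X\setminus R)-m\delta\ge(4m^{-3}-m^{-9})\vol(C_t)\ge m^{-3}\vol(G_t).
\]

Now take an interval \(I\) with first element \(a\), and assume that the earlier merges are \(m^{-3}\)-heavy. By Lemma~\ref{lem:slack}, the merge in \(G_t\) is \(m^{-3}\)-heavy whenever \(\eta\le\vol(G_t)/(2m^3)\), where \(\eta=m^{-15}\vol(G_a)\). This holds for \(t=a\). It holds for all \(t\in I\) once we prove
\begin{equation}\label{eq:range}
\vol(G_a)\le2m^{11}\vol(G_t).
\end{equation}
View the vertices of \(C_a\) as a partition of the vertices of \(G\), and split off all but one vertex of \(R\) as singletons. This gives \(m-a\) parts, each of value at most \(\vol(C_a)+m\delta\le2m\vol(C_a)\). Lemma~\ref{lem:compare} for \(G_0,\ldots,G_{a+1}\) gives \(\vol(G_a)\le2m^4\vol(C_a)\). Next, view the vertices of \(G_t\) as a partition and unite the parts that meet \(R\). This partitions the vertices of \(G/R\) into at least \(h+1-t\) parts, each of value at most \(\vol(G_t)\). Lemma~\ref{lem:compare} for \(C_0,\ldots,C_{t+1}\) gives \(\vol(C_t)\le m^3\vol(G_t)\). Together with (b), these two bounds prove \eqref{eq:range} and complete the induction.

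Fix a minimum cut \(X^*\) of the input graph, of value \(\lambda\). The initial call returns a sequence ending in one vertex, so it has a first merge whose pair is separated by \(X^*\). Consider the call that makes this merge, reached from the initial call through the last line of the procedure. If it has \(m<m_0\), then it lists \(X^*\). Otherwise the merge is made in some \(G_t\) with \(t<k\), and \(\lambda\ge m^{-3}\vol(G_t)\). If \(t<t^*\), then \(\vol(G_t)\ge\vol(C_t)\) and (a) give \(\lambda\ge m^7\delta\). This is impossible because \(\delta\) is the value of a cut. So \(t\) lies in an interval with some first element \(a\), and \(X^*\) is a minimum cut of \(G_a\).

Scale the weight vector \(w\) of \(G_a\) to have sum \(1\). Then \eqref{eq:range} gives \(\lambda\ge m^{-14}\). Some net point \(x\) has \(\|x-w\|\le2m^{-17}\), so \(|\ip{x}{\chi_S}-f(S)|\le2m^{-16}\) for every cut \(S\) of \(G_a\). Any cut with \(\ip{x}{\chi_S}\le\ip{x}{\chi_{X^*}}\) has value at most \(\lambda+4m^{-16}\le2\lambda\). There are \(O(m^4)\) such cuts, so \(X^*\) is added to \(\mathcal L\).

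Apart from recursion, a call sorts degrees, applies Lemma~\ref{lem:intervals} once, and computes \(O(\log m)\) subspaces and at most \(k\) orderings. Listing cuts needs no comparisons. The expected number of comparisons is thus bounded by a solution of
\[
T(m)\le T(0.51m)+T(0.84m)+O(m^2\log^5 m).
\]
Since \(0.51^2+0.84^2<1\), we get \(T(n)=O(n^2\log^5 n)\). The same recurrence bounds the number of calls by \(O(n^2)\). Each net can be chosen with at most \((3m^{17})^{\dim L}=2^{O(\log^3 m)}\) points, so \(|\mathcal L|=2^{O(\log^3 n)}\).
\end{proof}

\paragraph{AI disclosure}
This note was produced by an AI system. Its proofs have not been reviewed by a human.

\end{document}
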